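\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Pn}{\mathcal{P}_n}
\newcommand{\id}{\mathrm{id}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\pr}{pr}

\title{Peer Prediction for Learning Agents with Non-Binary Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

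\begin{abstract}
Peer prediction mechanisms pay agents for unverifiable information by comparing their reports. Feng, Yu and Chen proved that, for binary signals, reward-based learning agents converge to truthful reporting in the Correlated Agreement (CA) mechanism, and asked whether any mechanism achieves this for more signals. We answer yes for every number $n$ of signals, although CA itself fails for $n\ge3$. Our mechanism does not use the prior, is strongly truthful, and computes each payment from $2n+1$ tasks. For every nonsingular prior whose labels are matched so as to uniquely maximize agreement, the agents almost surely settle on truth-telling, up to a common renaming of the labels. Among finite-rank mechanisms that are truthful on these priors, none can use fewer tasks and none can cover any further prior. With a different payment schedule, the mixed strategies also converge for time-varying and history-dependent algorithms, including multiplicative weights with learning rate $1/\sqrt t$. These algorithms need only change slowly between payments and exploit reward gaps of $c\sqrt{t\log\log t}$. This threshold is optimal, up to the constant, among all finite-rank mechanisms.
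\end{abstract}

\section{Introduction}

A platform that collects ratings, grades or labels can rarely check them. Peer prediction pays each agent according to how her reports relate to those of a peer, and its classical guarantee is that truth-telling is an equilibrium, ideally the best-paid one. Agents who learn from their payments need not find that equilibrium.

Feng, Yu and Chen~\cite{FYC} showed that for binary signals they do find it. If two agents choose reporting strategies by fixed functions of their cumulative rewards, and exploit large reward gaps strongly enough, then in the Correlated Agreement (CA) mechanism they almost surely end up both telling the truth or both flipping their signals. Among the questions left open there are whether any mechanism has such a guarantee for non-binary signals, and what happens when the update rule varies with time.

The standard mechanisms do not settle the first question. With three or more signals, CA has strict equilibria in which distinct signals are merged, and learners get trapped in them (Proposition~\ref{prop:ca}). The determinant-based mutual information (DMI) mechanism~\cite{Kong20} pays nothing for merged signals. However, it pays equally for all permutations of the labels, so a learner has no reason to keep to one of them.

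We multiply the DMI score by an agreement bonus, let the agents take turns being scored, and give the unscored agent a zero-mean lottery on her own reports. We call this the \emph{Determinant Agreement} (DA) mechanism. Let $\Pn$ be the set of nonsingular priors on $n$ signals for which the given matching of labels uniquely maximizes agreement. Almost every prior lies in $\Pn$ after one agent's labels are renamed. We prove the following for every $n\ge2$.
\begin{enumerate}
\item If the agents are scored alternately, DA achieves truthful convergence for every prior in $\Pn$ (Theorem~\ref{thm:main}). Of the conditions on the update function in~\cite{FYC} we keep only the exploitation condition; exchangeability and order preservation are not needed.
\item If the agents are scored in runs of growing length, DA handles time-varying and history-dependent learners that may ignore reward gaps below $c\sqrt{t\log\log t}$ (Theorem~\ref{thm:varying}). No finite-rank mechanism does so when $c$ is large (Theorem~\ref{thm:lil}).
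\item Among finite-rank mechanisms that are truthful on $\Pn$, both the rank $2n+1$ of DA and the set of priors on which it converges are optimal (Theorem~\ref{thm:converse}).
\end{enumerate}

The binary proof follows one number per agent. Here each agent has $n!$ competing permutations, and her behavior near a tie between them is arbitrary. We show that near-ties are unlikely, whatever that behavior is. Because the agents are scored in turn, their cumulative rewards evolve by random \emph{bijections} of a lattice. The entropy of the rewards therefore never decreases, and it grows at most logarithmically. This forces their distribution to be smooth at scale $\sqrt t$ at infinitely many times. From a typical state, the agents then follow a finite path of strictly better replies to a common permutation with constant probability.

\paragraph{Related Works}
We draw on the literature on information elicitation and on learning in games.

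\textbf{Information Elicitation Mechanisms.} The CA mechanism is due to Dasgupta and Ghosh~\cite{DG} and Shnayder et al.~\cite{SAFP}. The determinant factor in our score is Kong's DMI estimator~\cite{Kong20}. Kong~\cite{Kong26} proved that a polynomial dependence measure satisfying the data processing inequality at \emph{all} priors is divisible by the squared determinant, and so needs $2n$ tasks; see also Aznag et al.~\cite{Aznag}. Lemma~\ref{lem:factor} is a variant of that theorem which assumes the inequality only on $\Pn$, and its proof uses the same device of an unused label. These works concern fixed strategies.

\textbf{Mechanisms for Learning Agents.} The closest work is~\cite{FYC}, whose model we adopt. Chen et al.~\cite{PEG} analyze mirror descent under DMI for binary reports, with policies near a truthful one. Witt and Klinger~\cite{WK} identify the strict merging equilibria of CA for symmetric non-binary priors, and prove local convergence of exact-gradient dynamics started near truth-telling. We know of no earlier global convergence theorem for $n\ge3$. Our tolerance condition is a variant of the mean-based condition of Braverman et al.~\cite{BMSW}.

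\textbf{Learning Dynamics.} That fictitious play moves along better replies is the improvement principle of Monderer and Sela~\cite{MS}. It was applied to nondegenerate potential games by Berger~\cite{Berger}; see also~\cite{SMK}. Our games are degenerate and have noisy rewards. Volume preservation is a known obstacle to convergence to mixed equilibria in continuous time~\cite{Flokas}, and our lattice bijections are a discrete counterpart. Bounding total variation by entropy increments is a technique from the theory of random walks~\cite{BDKY}.

\section{Peer Prediction Settings}\label{sec:setting}

Fix $n\ge2$. In round $t\ge1$, Alice and Bob observe signals $X_t,Y_t\in[n]$ and submit reports $\hat X_t,\hat Y_t\in[n]$. The pairs $(X_t,Y_t)$ are i.i.d.\ with law $P$, which we view as an $n\times n$ matrix. Let $\Sym$ be the set of permutations of $[n]$.

\begin{definition}[Aligned signals]
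A matrix $P$ is \emph{aligned} if $\sum_xP(x,x)>\sum_xP(x,\pi(x))$ for all $\pi\in\Sym\setminus\{\id\}$. We write $\Pn$ for the set of priors that are aligned and nonsingular.
\end{definition}

The positive correlation assumption of~\cite{FYC}, that both diagonal entries exceed both off-diagonal entries, implies $P\in\mathcal P_2$. We do not assume full support.

A \emph{sequential mechanism} is a sequence of payment functions $M_t=(M_t^X,M_t^Y)$ of the reports so far, with values in $[-1,1]^2$. It has \emph{rank $k$} if each $M_t$ depends only on the last $k$ rounds. An \emph{option} is a map $\sigma:[n]\to[n]$ from signals to reports, and $\mathcal O$ is the set of all $n^n$ options. Let $\mathcal H_t$ be the history of all signals and options through round $t$. In round $t$ the agents draw options from $\mathcal H_{t-1}$-measurable distributions $p_t^X$ and $p_t^Y$. The draws use fresh randomness, independent across agents and independent of the signals.

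\paragraph{The DA mechanism}
Put $k=2n+1$ and cut the rounds into consecutive \emph{batches} of length $k$. Within a batch, let $I$ be the first $n$ rounds, $J$ the next $n$, and $k$ the last one. For a word $z\in[n]^n$, let $\sgn(z)$ be the sign of the permutation $i\mapsto z_i$ if the letters are distinct, and $0$ otherwise. In each batch one agent is \emph{scored}. In the last round of the batch she receives
\begin{equation}\label{eq:score}
\tfrac12\,\sgn(\hat x_I)\sgn(\hat y_I)\sgn(\hat x_J)\sgn(\hat y_J)\bigl(1+\I[\hat x_k=\hat y_k]\bigr),
\end{equation}
while the other agent, whose own reports we call $\hat z$, receives the \emph{lottery}
\begin{equation}\label{eq:lottery}
\I[\hat z_I=(1,\dots,n)]-\I[\hat z_J=(1,\dots,n)].
\end{equation}
All other rounds pay zero. We use two schedules.
\begin{itemize}
\item \emph{Alternating:} Alice is scored in odd batches and Bob in even batches.
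\item \emph{Factorial:} put $T_0=0$ and $T_j=j!$. \emph{Epoch} $j$ consists of the batches $m$ with $T_{j-1}<m\le T_j$. Alice is scored in odd epochs and Bob in even epochs.
\end{itemize}
Both mechanisms are deterministic, have rank $2n+1$, and depend only on $n$.

\paragraph{Truthfulness for Bayesian agents}
A \emph{consistent strategy} draws from the same distribution on options in every round. It is described by a row-stochastic matrix, and under strategies $A$ and $B$ the report pairs are i.i.d.\ with law $Q=A^\top PB$. We call a rank $k$ mechanism \emph{truthful on $\Pn$} if, for every $P\in\Pn$ and $t\ge k$, truth-telling is an equilibrium of $M_t$ among consistent strategies.

\begin{proposition}\label{prop:bayes}
Under consistent strategies the lottery has mean zero and the score has mean
\[
U(Q)=\tfrac12(n!)^2\det(Q)^2(1+\tr Q)\ge0 .
\]
If $P\in\Pn$, then $U(A^\top PB)\le U(P)$, with equality exactly when $A=B$ is a permutation matrix.
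\end{proposition}

So DA is truthful on $\Pn$. It is also strongly truthful: over any set of batches in which both agents are scored, truth-telling pays each of them strictly more than every profile other than a common permutation.

Write $u(\sigma,\tau)\in[0,1]$ for the mean score when the agents always play the options $\sigma$ and $\tau$. For $P\in\Pn$ it is positive on $\Sym\times\Sym$ and zero elsewhere. It equals $U(P)$ at common permutations, and there is a \emph{margin} $\Delta\in(0,1]$ such that it is at most $U(P)-\Delta$ at all other pairs.

\paragraph{Truthful convergence for learning agents}
Without knowledge of the prior, a common renaming of the labels cannot be detected. The next definition is that of~\cite{FYC} when $n=2$.

\begin{definition}
Let $\mathcal C$ be the event that, for some $\pi\in\Sym$, both agents play $\pi$ in all but finitely many rounds. A mechanism achieves \emph{truthful convergence} if $\Pr(\mathcal C)=1$.
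\end{definition}

\section{Online Learning Algorithms}\label{sec:alg}

As in~\cite{FYC}, agents have full feedback. Alice's cumulative reward for an option $\sigma$ is
\[
R_t(\sigma)=\sum_{s\le t}M_s^X\bigl(\sigma(X_1),\dots,\sigma(X_s),\hat Y_1,\dots,\hat Y_s\bigr),
\]
and Bob's cumulative reward $S_t(\sigma)$ is defined symmetrically. For $V\in\mathbb R^{\mathcal O}$ put $\lead_\sigma(V)=V(\sigma)-\max_{\tau\ne\sigma}V(\tau)$. We state the assumptions for Alice and write $p_t$ for $p_t^X$.

\subsection{Reward-based and Time-varying Algorithms}

Our first class is defined by the exploitation condition of~\cite[Theorem 4.1]{FYC} alone.

\begin{assumption}[Reward-based algorithm]\label{asm:reward}
There are a function $f$ with $p_t=f(R_{t-1})$ and a nonincreasing $q:(0,\infty)\to[0,1]$ with $\int_1^\infty q<\infty$, such that $1-f_\sigma(V)\le q(\lead_\sigma(V))$ whenever $\lead_\sigma(V)>0$.
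\end{assumption}

Examples are Follow the Leader and \emph{Hedge}, $f_\sigma(V)\propto e^{\eta V(\sigma)}$, with a fixed rate $\eta>0$.

In our second class, $p_t$ may depend on the time and on the whole history. All sequences in the next three assumptions are deterministic.

\begin{assumption}[Tolerance $w_t$]\label{asm:tol}
The sequence $w_t>0$ is nondecreasing, and there are $\gamma_t\to0$ such that $p_t(\sigma)\ge1-\gamma_t$ whenever $\lead_\sigma(R_{t-1})\ge w_t$.
\end{assumption}

\begin{assumption}[Inertia]\label{asm:inertia}
There are $\theta_t\ge0$ with $\sum_{s\le t}\theta_s=O(\sqrt t)$ such that $\TV(p_{t+1},p_t)\le\theta_t$ whenever the function $M_t$ is identically zero.
\end{assumption}

\begin{assumption}[Summable exploration]\label{asm:sum}
There are $\gamma'_t\ge0$ with $\sum_t\gamma'_t<\infty$ such that $p_t(\sigma)\ge1-\gamma_t'$ whenever $t\ge2$ and $\lead_\sigma(R_{t-1})\ge t/\log t$.
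\end{assumption}

Every fixed update function has inertia with $\theta_t=0$. Assumption~\ref{asm:sum} is used only to pass from mixed strategies to realized ones.

\begin{proposition}\label{prop:examples}
Let $0\le\alpha\le1/2$. The following algorithms satisfy Assumptions~\ref{asm:tol}--\ref{asm:sum} with $w_t=o(\sqrt{t\log\log t})$: Hedge with rate $\eta t^{-\alpha}$; Follow the Perturbed Leader with fresh Gaussian perturbations of scale $t^\alpha$; and $\epsilon$-greedy with $\sum_t\epsilon_t<\infty$.
\end{proposition}

\subsection{Obstacles to Truthful Convergence}

We first record that the binary theorem does not extend to CA itself. For the prior below, CA pays Alice $\I[\hat x_t=\hat y_t]-\I[\hat x_t=\hat y_{t-1}]$, and pays Bob symmetrically.

\begin{proposition}\label{prop:ca}
Let $n\ge3$, $0<\alpha<1$ and $P(x,y)=\alpha\I[x=y]/n+(1-\alpha)/n^2$. If both agents use Hedge with a fixed rate, CA does not achieve truthful convergence.
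\end{proposition}

The next theorem limits both the priors and the rank. In particular it rules out DMI on $2n$ tasks.

\begin{theorem}\label{thm:converse}
Let a mechanism of finite rank $k$ be truthful on $\Pn$, and let Alice use Hedge with a fixed rate. If $\Pr(\mathcal C)>0$ under a prior $P$, then $P\in\Pn$ and $k\ge2n+1$.
\end{theorem}

Finally, no finite-rank mechanism, truthful or not, can cope with too large a tolerance.

\begin{theorem}\label{thm:lil}
For all $n$ and $k$ there is a constant $C$ with the following property. Put $w_t=C\sqrt{t\log\log(t+16)}$, and take any rank $k$ mechanism and any prior with uniform marginals. There are two algorithms satisfying Assumptions~\ref{asm:tol}--\ref{asm:sum}, which never play an option trailing the best one by $w_t$ or more, such that with probability at least $1/2$ neither agent ever puts probability above $1/2$ on any permutation. In particular $\Pr(\mathcal C)\le1/2$.
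\end{theorem}

The proofs are in Appendix~\ref{app:alg}.

\section{Truthful Convergence of DA Mechanism on Reward-based Algorithms}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $P\in\Pn$. If both agents satisfy Assumption~\ref{asm:reward}, possibly with different update functions, then the alternating DA mechanism achieves truthful convergence.
\end{theorem}

We begin with two properties of a batch, valid under either schedule.

\begin{lemma}\label{lem:batch}
(a) Every option outside $\Sym$ earns zero from both the score and the lottery.

(b) Let $P$ be nonsingular, and let $e\in\mathbb R^{\Sym}$ be zero or a standard basis vector. There is a set of signal outcomes of the batch, of positive probability, on which the unscored agent's reward vector is $e$ and the scored agent's reward vector is zero, whatever the agents play.
\end{lemma}

Call two consecutive batches, one for each agent, a \emph{period}. By (a), the rewards after $m$ periods are described by
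\[
Z_m=(R_{2km},S_{2km})\in\Lambda:=(\tfrac12\mathbb Z)^d,\qquad d=2\cdot n!,
\]
where only the coordinates in $\Sym$ are kept. Under Assumption~\ref{asm:reward} this is a time-homogeneous Markov chain, and each coordinate moves by at most $2$ per period. We write $\Pr_z$ for the chain started at $z\in\Lambda$, and $\|\cdot\|$ for the maximum norm. It suffices to bound $\Pr_z(\mathcal C)$ below uniformly in $z$. We do so in four steps, whose proofs are in Appendix~\ref{app:main}.

\medskip\noindent\textbf{Step 1: Permutations Take the Lead}

Mixed strategies are constant within a batch, so every permutation has nonnegative drift. A fluctuation of order $\sqrt m$ then lifts it above all non-permutations.

\begin{lemma}\label{lem:positive}
There is $c_0>0$ such that, for every $z$ and all large $m$, both coordinates of $Z_m$ indexed by $\id$ are positive with $\Pr_z$-probability at least $c_0$.
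\end{lemma}

\noindent\textbf{Step 2: Avoiding Ties}

The entropy argument shows that the chain does not concentrate near any hyperplane. This step uses no property of the update functions.

\begin{lemma}\label{lem:smooth}
There is $C_0$ such that, for every $z$, infinitely many $m$ satisfy
\[
\Pr\nolimits_z\{|\ell(Z_m)|<L\}\le\frac{C_0}{\sqrt m}\Bigl(1+\frac{2L}{\max_i|\ell(e_i)|}\Bigr)
\]
for all $L>0$ and all nonzero linear functionals $\ell$. Here $e_1,\dots,e_d$ is the standard basis.
\end{lemma}

\noindent\textbf{Step 3: From Typical States to Good States}

Given $L_*>0$, call a state \emph{good} if one permutation has lead at least $L_*$ for both agents. While the agents play distinct leaders $a$ and $b$, the rewards move along a line until a strictly better reply overtakes one of the leaders. This raises $u$, so it can happen only finitely often. The argument would break down if two options overtook at nearly the same time. But the starting states that lead to this lie near finitely many hyperplanes.

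\begin{lemma}\label{lem:improve}
For all $a,b\in\Sym$ there is a finite set $\mathcal L_{ab}$ of nonzero linear functionals with the following property. For all $K,L_*>0$ there are $c,L_0>0$ such that, if $L\ge L_0$ and $z=(R,S)\in\Lambda$ satisfies
\[
\|z\|\le KL^2,\qquad \lead_a(R)\ge0,\qquad\lead_b(S)\ge0,\qquad|\ell(z)|\ge L\ \text{ for all }\ell\in\mathcal L_{ab},
\]
then the chain started at $z$ reaches a good state with probability at least $c$.
\end{lemma}

\noindent\textbf{Step 4: Staying at a Common Permutation}

\begin{lemma}\label{lem:lock}
If $L_*$ is large enough, then $\Pr_z(\mathcal C)\ge1/2$ for every good state $z$.
\end{lemma}

\begin{remark}[Almost every prior]
Suppose only that $P$ is nonsingular and that $\sum_xP(x,\pi(x))$ has a unique maximizer $\pi$. Renaming Bob's signals puts $P$ in $\Pn$ and preserves Assumption~\ref{asm:reward}. So each agent almost surely settles on a permutation, and the pair maximizes agreement among permutations.
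\end{remark}

\begin{remark}[More agents]
Add finitely many agents satisfying Assumption~\ref{asm:reward}, with signals jointly i.i.d.\ over rounds, each of whose joint law with Bob lies in $\Pn$. Pay each of them as Alice is paid. This does not affect Alice and Bob. Once Bob has settled on $\pi$, the strong law gives $\pi$ a linearly growing lead for each new agent. By conditional Borel--Cantelli, all agents settle on the \emph{same} permutation.
\end{remark}

\section{Truthful Convergence of DA Mechanism on Time-varying Algorithms}\label{sec:varying}

\begin{theorem}\label{thm:varying}
For every $n\ge2$ and $P\in\Pn$ there is $c_P>0$ such that the following holds in the factorial DA mechanism. Suppose both agents satisfy Assumptions~\ref{asm:tol} and~\ref{asm:inertia}, with $w_t\le c_P\sqrt{t\log\log t}$ for all large $t$. Then almost surely there is $\pi\in\Sym$ with $p_t^X(\pi)\to1$ and $p_t^Y(\pi)\to1$. If they also satisfy Assumption~\ref{asm:sum}, the mechanism achieves truthful convergence.
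\end{theorem}

In particular one mechanism serves all priors in $\Pn$ and all tolerances $o(\sqrt{t\log\log t})$. By Theorem~\ref{thm:lil}, $o$ cannot be replaced by $O$.

Take $w_t$ to be the larger of the two tolerances, and put $\varepsilon=\Delta/8$ and $W_j=w_{kT_j}$. For $j\ge2/\varepsilon$, call epoch $j$ \emph{$\pi$-steady} if $\pi\in\Sym$ has lead at least $W_j$ for its unscored agent after every batch $m\in[\varepsilon T_j,T_j]$. The proof has two steps, detailed in Appendix~\ref{app:varying}.

\medskip\noindent\textbf{Step 1: The Lottery Selects a Permutation}

During an epoch the unscored agent's rewards form a random walk that neither agent can influence. It makes epoch $j$ steady with probability $\Omega(1/j)$.

\begin{lemma}\label{lem:steady}
Almost surely, infinitely many epochs are $\pi$-steady for some $\pi$.
\end{lemma}

\noindent\textbf{Step 2: The Peer Adopts It}

One steady epoch outweighs the scored agent's entire past. The lead she acquires is too large for the lottery of the next epoch to erase.

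\begin{lemma}\label{lem:transfer}
Almost surely the following holds for all large $j$. If epoch $j$ is $\pi$-steady, then $\lead_\pi(R_{t-1})$ and $\lead_\pi(S_{t-1})$ exceed $t/\log t$ for all large $t$.
\end{lemma}

\section{Conclusions}

Truthful convergence is achievable for any finite number of signals. For finite-rank mechanisms that are truthful on $\Pn$ we have determined the least rank and the exact set of priors, and we have found the largest admissible tolerance up to a constant factor.

Some limitations remain. DA differs from CA even for $n=2$, where it covers more priors and more learners but uses five tasks instead of two. We give no convergence rate, and the score is nonzero with probability exponentially small in $n$. The factorial schedule leaves each agent with zero-mean payments for long stretches, and we do not know whether a periodic schedule suffices for Hedge with rate $1/\sqrt t$. Bandit feedback is not treated.

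\appendix
\section*{Appendix}

\section{Basic Math}

We use the following standard facts; see~\cite{Durrett} for background.
\begin{itemize}
\item \emph{Azuma--Hoeffding.} A martingale with $N_0=0$ and increments bounded by $B$ satisfies $\Pr\{\max_{t\le T}|N_t|\ge x\}\le2\exp(-x^2/(2B^2T))$.
\item A martingale with bounded increments almost surely does not tend to $+\infty$.
\item \emph{Conditional Borel--Cantelli.} If $A_t\in\mathcal F_t$, then up to a null set, infinitely many $A_t$ occur exactly when $\sum_t\Pr(A_t\mid\mathcal F_{t-1})=\infty$.
\item \emph{L\'evy's zero--one law.} If $A\in\mathcal F_\infty$, then $\Pr(A\mid\mathcal F_t)\to\I[A]$ almost surely.
\item \emph{Small balls.} Let $N_m$ be a centered random walk in $\mathbb R^d$, started at $0$, with bounded i.i.d.\ increments. For all $K,\eta>0$ we have $\liminf_{L\to\infty}\Pr\{\max_{m\le KL^2}\|N_m\|\le\eta L\}>0$. This follows from Donsker's theorem, since a possibly degenerate Brownian motion stays in a given open ball around $0$ up to time $K$ with positive probability.
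\end{itemize}

\begin{lemma}\label{lem:window}
Let $\zeta_1,\zeta_2,\dots$ be independent. Let $\xi_t$ be a centered function of those $\zeta_s$ with $t-k<s\le t$, and suppose $|\xi_t|\le B$. Then $\sum_{s\le t}\xi_s$ stays within $Bk$ of a martingale that starts at $0$ and has increments bounded by $2Bk$.
\end{lemma}
\begin{proof}
Take $N_t=\sum_s\E[\xi_s\mid\zeta_1,\dots,\zeta_t]$. The terms with $s\le t$ equal $\xi_s$, and those with $s\ge t+k$ vanish.
\end{proof}

The next lemma is a standard change of measure. It bounds the cost of adding a small drift.

\begin{lemma}\label{lem:push}
Let $\omega_1,\omega_2,\dots$ be i.i.d., and let $\xi_i\in[-2,2]^{d'}$ be a function of $\omega_1,\dots,\omega_i$, where $d'\le d$. Let $e\neq0$, and let $E_0,E_1$ be sets of probability at least $\kappa>0$ such that $\xi_i=0$ when $\omega_i\in E_0$ and $\xi_i=e$ when $\omega_i\in E_1$. Put $N_m=\sum_{i\le m}(\xi_i-\E[\xi_i\mid\omega_{<i}])$. For $0\le\rho\le\kappa$ and $T\ge1$,
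\[
\Pr\Bigl\{\max_{m\le T}\|N_m-\rho me\|\le\sqrt{8dT}\Bigr\}\ge\tfrac14\exp(-2\rho^2T/\kappa).
\]
\end{lemma}
\begin{proof}
Let $\varphi=\I[E_1]/\Pr(E_1)-\I[E_0]/\Pr(E_0)$. Then $\E\varphi=0$, $\E\varphi^2\le2/\kappa$ and $1+\rho\varphi\ge0$. Let $\widetilde\Pr$ have density $D=\prod_{i\le T}(1+\rho\varphi(\omega_i))$. Under $\widetilde\Pr$ the conditional mean of $\xi_i$ increases by exactly $\rho e$. So $N_m-\rho me$ is a $\widetilde\Pr$-martingale, with conditional variance at most $4$ per step in each coordinate. By Doob's inequality and a union bound, the event $F$ in the statement has $\widetilde\Pr(F)\ge1/2$. By Cauchy--Schwarz,
\[
\tfrac14\le\Pr(F)\,\E D^2\le\Pr(F)(1+2\rho^2/\kappa)^T.\qedhere
\]
\end{proof}

\section{Truthfulness of DA Mechanism for Bayesian Agents}

\begin{proof}[Proof of Proposition~\ref{prop:bayes}]
The two indicators in~\eqref{eq:lottery} have the same mean. For the score,
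\[
\E[\sgn(\hat X_I)\sgn(\hat Y_I)]=\sum_{a,b\in\Sym}\sgn(a)\sgn(b)\prod_iQ(a(i),b(i))=n!\det Q .
\]
The rounds in $I$, those in $J$ and the last round are independent, which gives the formula for $U$.

Draw random options $\sigma$ and $\tau$ by sampling all their values independently from the rows of $A$ and $B$. Both are permutations with probability $s=\operatorname{per}(A)\operatorname{per}(B)\ge|\det A\det B|$, where $\operatorname{per}$ is the permanent. By alignment, $\tr Q=\Pr\{\sigma(X)=\tau(Y)\}\le s\tr P+1-s$. Since $s(2-s)\le1$,
\[
\det(Q)^2(1+\tr Q)\le\det(P)^2s^2(2-s+s\tr P)\le s\det(P)^2(1+\tr P).
\]
Thus $U(Q)\le sU(P)$, and $U(Q)=U(P)$ forces $s=1$. In that case the rows of $A$ have disjoint supports, so $A$ is a permutation matrix, and likewise $B$. For permutation matrices, alignment gives equality exactly when $A=B$.
\end{proof}

\section{Proofs and Details of Section~\ref{sec:alg}}\label{app:alg}

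\subsection{Proof of Proposition~\ref{prop:examples}}

Take $w_t=\sqrt t\,(\log\log(t+16))^{1/4}$. An option with lead $x>0$ is missed with probability at most $n^ne^{-\eta x/\sqrt t}$, $n^ne^{-x^2/(4t)}$ and $\epsilon_t$ by the three algorithms respectively. This gives Assumptions~\ref{asm:tol} and~\ref{asm:sum}.

For inertia, fix the reward vector $V$. The Hedge distribution $p$ with rate $r$ satisfies
\[
\|\partial_r p\|_1=\E_p|V-\E_pV|\le2(\max V-\E_pV)\le2\log(n^n)/r,
\]
so $\theta_t=O(1/t)$ suffices. The Gaussian perturbation laws of consecutive rounds are at total variation distance $O(1/t)$. For $\epsilon$-greedy with uniform tie-breaking, take $\theta_t=\epsilon_t+\epsilon_{t+1}$.\qed

\subsection{Proof of Proposition~\ref{prop:ca}}

Let $\sigma(1)=1$ and $\sigma(x)=2$ for $x\ge2$. This is one of the merging equilibria of~\cite{WK}. If the peer always plays $\sigma$, the mean reward of an option $\tau$ in a round $t\ge2$ is
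\[
\frac\alpha n\sum_x\Bigl(\I[\tau(x)=\sigma(x)]-\frac{|\sigma^{-1}(\tau(x))|}{n}\Bigr).
\]
A summand is positive if $\tau(x)=\sigma(x)$ and nonpositive otherwise, so $\sigma$ is the unique best reply. Along the path on which both agents always play $\sigma$, its leads therefore grow linearly for almost every signal sequence. Given the signals, this path has probability $\prod_tp_t^X(\sigma)p_t^Y(\sigma)$. The factors are positive and tend to $1$ exponentially fast, so the product is positive. As $\sigma\notin\Sym$, we get $\Pr(\mathcal C)<1$.\qed

\subsection{Proof of Theorem~\ref{thm:converse}}

For $t\ge k$, let $U_t(Q)$ be the mean of $M_t^X$ under i.i.d.\ report pairs with law $Q$. It is a homogeneous polynomial of degree $k$ in the entries of $Q$. Let $\mathcal K$ be the cone of nonnegative matrices with $\tr Q\ge\sum_xQ(x,\pi(x))$ for all $\pi\in\Sym$. Adding a small positive multiple of the identity to $Q\in\mathcal K$ gives a positive multiple of a member of $\Pn$. So truthfulness and continuity give
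\begin{equation}\label{eq:dpi}
U_t(A^\top Q)\le U_t(Q)\qquad\text{for all $Q\in\mathcal K$ and all row-stochastic $A$.}
\end{equation}
Let $E$ be the matrix of the option that always reports $1$. Then $E^\top Q$ has the column sums of $Q$ in its first row and zeros elsewhere.

\begin{lemma}[cf.\ {\cite[Theorem B]{Kong26}}]\label{lem:factor}
We have $U_t(Q)=U_t(E^\top Q)+\det(Q)^2G_t(Q)$ for a polynomial $G_t$, which is constant if $k\le2n$.
\end{lemma}
\begin{proof}
Put $V(Q)=U_t(Q)-U_t(E^\top Q)$. Since $AE=E$, the polynomial $V$ also satisfies~\eqref{eq:dpi}, and $V\ge0$ on $\mathcal K$.

The matrix $Q^0(x,y)=(n-x)(n+1-y)$ is aligned by the rearrangement inequality. Its last row is zero and its other rows are positive. Let $\mathcal N$ be an open neighborhood of $Q^0$ in which all matrices are aligned and have their first $n-1$ rows positive. Write $Q_i$ for row $i$ and $\nabla_i$ for the gradient in that row. Moving a small fraction of row $i$ to row $j$ is a stochastic map, so
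\begin{equation}\label{eq:foc}
\langle\nabla_iV(Q)-\nabla_jV(Q),Q_i\rangle\ge0\qquad\text{for all nonnegative }Q\in\mathcal N .
\end{equation}

Let $Q\in\mathcal N$ have $Q_n=0$, and let $j<n$. Replace the last row by $\delta$ times a basis vector, apply~\eqref{eq:foc} with $i=n$, divide by $\delta$, and let $\delta\downarrow0$. This gives $\nabla_nV(Q)\ge\nabla_jV(Q)$ coordinatewise. On the other hand, \eqref{eq:foc} gives $\langle\nabla_jV(Q)-\nabla_nV(Q),Q_j\rangle\ge0$, and $Q_j$ is positive. Hence $\nabla_jV(Q)=\nabla_nV(Q)$.

These polynomial identities hold on an open part of the subspace $\{Q_n=0\}$, and so on all of it. For $Q$ in this subspace, the segment from $Q$ to $E^\top Q$ stays in the subspace and preserves column sums. So $V$ is constant along it, and $V(Q)=V(E^\top Q)=0$.

Now let $\Phi(Q_1,\dots,Q_{n-1},c)$ be the matrix with rows $Q_1,\dots,Q_{n-1},\sum_jc_jQ_j$. Suppose the $Q_j$ are close to the rows of $Q^0$ and the $c_j$ are small and positive. Then $\Phi$ lies in the interior of $\mathcal K$. It is a stochastic image of the matrix in $\mathcal K$ with rows $(1+c_1)Q_1,\dots,(1+c_{n-1})Q_{n-1},0$. Therefore $0\le V(\Phi)\le0$. Thus $\Phi$ is an interior minimum of $V$, and $\nabla V(\Phi)=0$ too.

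These identities hold on an open set of parameters, hence for all complex parameters. The image of $\Phi$ is dense among the singular complex matrices, so $V$ and $\nabla V$ vanish on all of them. The determinant is irreducible, so the Nullstellensatz gives $V=\det\cdot V_1$ for a polynomial $V_1$. On singular matrices $0=\nabla V=V_1\nabla\det$, and $\nabla\det\ne0$ on the dense subset of rank $n-1$. So $\det$ also divides $V_1$. The last claim follows by comparing degrees.
\end{proof}

Suppose that $P\notin\Pn$ or $k\le2n$. Fix $\pi\in\Sym$ and let $Q$ be the law of $(\pi(X),\pi(Y))$. We claim that some non-identity permutation matrix $A$ has $U_t(A^\top Q)\ge U_t(Q)$ for all $t\ge k$.
\begin{itemize}
\item If $P$ is singular or $k\le2n$, Lemma~\ref{lem:factor} gives equality for every permutation matrix $A$.
\item If $P$ is not aligned, neither is $Q$, so some non-identity $A$ has $A^\top Q\in\mathcal K$. As $Q$ is a stochastic image of $A^\top Q$, the claim follows from~\eqref{eq:dpi}.
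\end{itemize}

Let $\pi'\ne\pi$ be the option that applies $\pi$ and then $A$. Let $D_t$ be the value that $R_t(\pi)-R_t(\pi')$ would take if Bob always played $\pi$. From round $k$ on, its increments have nonpositive mean. Applying Lemma~\ref{lem:window} to the centered increments shows that almost surely $D_t\not\to+\infty$.

On the event that both agents eventually always play $\pi$, the difference $R_t(\pi)-R_t(\pi')-D_t$ is eventually constant. Hedge then has $p_t^X(\pi)\not\to1$. By conditional Borel--Cantelli, Alice misses $\pi$ infinitely often, almost surely on this event. So the event is null for every $\pi$, and $\Pr(\mathcal C)=0$.\qed

\subsection{Proof of Theorem~\ref{thm:lil}}

We evaluate options on auxiliary signals, an idea from the proof of~\cite[Theorem 3.1]{FYC}. Let $\bar R_t(\sigma)$ be the mean of $R_t(\sigma)$ when Bob's reports are held fixed and Alice's signals are replaced by independent uniform ones. It depends only on Bob's reports, and $\bar R_t(\sigma\circ\pi)=\bar R_t(\sigma)$ for all $\pi\in\Sym$.

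Alice \emph{waits} in round $t$ if $\|R_s-\bar R_s\|<w_s/2$ for all $1\le s<t$. When waiting, she takes the first maximizer $\sigma$ of $\bar R_{t-1}$ in a fixed order, and plays $\sigma\circ\pi_t$ for a uniform $\pi_t\in\Sym$. Otherwise she plays the first maximizer of $R_{t-1}$. Bob does the same with $\bar S_t$ and $\pi_t'$.

No option trailing by $w_t$ or more is ever played, so Assumptions~\ref{asm:tol} and~\ref{asm:sum} hold. A round with $M_t\equiv0$ changes neither $R$, nor $\bar R$, nor the waiting status. So Assumption~\ref{asm:inertia} holds with $\theta_t=0$.

Consider the auxiliary process in which both agents wait forever. Its reports are functions of the variables $\pi_t(X_t)$ and $\pi_t'(Y_t)$, which are jointly independent of the signal sequence. Condition on all reports. By Lemma~\ref{lem:window}, each coordinate of $R_t-\bar R_t$ and $S_t-\bar S_t$ is within $2k$ of a martingale $N_t$ with increments bounded by $4k$. For $j\ge0$,
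\[
\Pr\Bigl\{\max_{t\le2^j}|N_t|\ge C'\sqrt{2^j\log(j+2)}\Bigr\}\le2(j+2)^{-C'^2/(32k^2)}.
\]
For large $C'$, the sum over $j$ and over the $2n^n$ coordinates is at most $1/2$. So for large $C$, with probability at least $1/2$, all coordinates stay below $w_t/2$ in absolute value for all $t$.

On this event the actual process equals the auxiliary one, and every permutation always has probability at most $1/n!\le1/2$. Conditional Borel--Cantelli then gives $\Pr(\mathcal C)\le1/2$.\qed

\section{Proofs and Details of Section~\ref{sec:main}}\label{app:main}

We use one function $q$ for both agents, namely the maximum of the two. As $q$ is nonincreasing and integrable, $q(x)=o(1/x)$.

\subsection{Proof of Lemma~\ref{lem:batch}}

An option outside $\Sym$ cannot produce $n$ distinct letters, which proves (a).

For (b), let all rounds of $J$ carry the same signal pair. Every option then turns an agent's signals on $J$ into a constant word. So all scores vanish, as does the second term of~\eqref{eq:lottery}. To obtain $e=0$, do the same on $I$. To obtain the basis vector of $\pi$, let the unscored agent's signals on $I$ be $\pi^{-1}(1),\dots,\pi^{-1}(n)$; only $\pi$ maps this word to $(1,\dots,n)$. These outcomes have positive probability because a nonsingular prior has positive marginals.\qed

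\medskip
Fix $\kappa>0$ to be the square of the least probability of the sets in (b). Let $\omega_m$ consist of the signals of period $m$ and of independent uniform variables with which the agents sample their options. The $\omega_m$ are i.i.d., and $Z_m=\Psi_{\omega_m}(Z_{m-1})$ for maps $\Psi_\omega:\Lambda\to\Lambda$.

\begin{lemma}\label{lem:bijection}
Every $\Psi_\omega$ is a bijection. If each of $e,e'\in\mathbb R^\Sym$ is zero or a basis vector, then $\Psi_\omega$ is the translation by $(e,e')$ with probability at least $\kappa$.
\end{lemma}
\begin{proof}
Consider the batch in which Alice is scored. Her reward vector is determined by her signals and Bob's reports, and those reports are determined by $\omega$ and $S$. Bob's reward vector is determined by his signals. So the batch acts as
\[
(R,S)\mapsto(R+\xi(S,\omega),\,S+\xi'(\omega)).
\]
This map is inverted by recovering first $S$ and then $R$. The other batch is symmetric. The second claim is Lemma~\ref{lem:batch}(b), applied to both batches.
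\end{proof}

\subsection{Proof of Lemma~\ref{lem:positive}}

Rewards change only at the end of a batch, so within a batch each agent uses a consistent strategy. By Proposition~\ref{prop:bayes}, every coordinate of $\xi_i=Z_i-Z_{i-1}$ has nonnegative conditional mean. Hence $Z_m\ge z+N_m$ coordinatewise, with $N_m$ as in Lemma~\ref{lem:push}.

Let $e$ be the sum of the two basis vectors indexed by $\id$. By Lemma~\ref{lem:bijection}, we may apply Lemma~\ref{lem:push} with $T=m$ and $\rho=(\sqrt{8d}+1)/\sqrt m$ once $m$ is large. With probability at least $c_0=\frac14\exp(-2(\sqrt{8d}+1)^2/\kappa)$, both coordinates are at least $\sqrt m-\|z\|$. This is positive for large $m$.\qed

\subsection{Proof of Lemma~\ref{lem:smooth}}

Let $\mu_m$ be the law of $Z_m$, and let $\Ent$ denote Shannon entropy. The support of $\mu_m$ has at most $(8m+1)^d$ points, so
\begin{equation}\label{eq:entropy}
\Ent(\mu_m)\le d\log(8m+1).
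\end{equation}
Fix $i$, let $\mu_m'$ be the translate of $\mu_m$ by $e_i$, and put $\bar\mu=(\mu_m+\mu_m')/2$. By Lemma~\ref{lem:bijection},
\[
\mu_{m+1}=2\kappa\bar\mu+(1-2\kappa)\nu,
\]
where $\nu$ is a mixture of images of $\mu_m$ under bijections. Entropy is concave and invariant under bijections, so $\Ent(\nu)\ge\Ent(\mu_m)$. By Pinsker's inequality,
\[
\Ent(\bar\mu)-\Ent(\mu_m)=\tfrac12\mathrm{KL}(\mu_m\|\bar\mu)+\tfrac12\mathrm{KL}(\mu_m'\|\bar\mu)\ge\tfrac12\TV(\mu_m,\mu_m')^2 .
\]
Using concavity once more,
\[
\Ent(\mu_{m+1})-\Ent(\mu_m)\ge\kappa\,\TV(\mu_m,\mu_m')^2 .
\]
By~\eqref{eq:entropy}, the left side is at most $2d/m$ for infinitely many $m$. For these $m$ and every $i$, we get $\TV(\mu_m,\mu_m')\le C_0/\sqrt m$ with $C_0=\sqrt{2d/\kappa}$.

Choose $i$ to maximize $|\ell(e_i)|$, and partition $\Lambda$ into lines $y+\mathbb Ze_i$. Since $\mu_m$ has finite support, its largest value on a line is at most $\frac12\sum_x|\mu_m(x)-\mu_m'(x)|$, summed over that line. So these largest values add up to at most $C_0/\sqrt m$. Each line contains at most $1+2L/|\ell(e_i)|$ points with $|\ell|<L$, and the bound follows.\qed

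\subsection{Proof of Lemma~\ref{lem:improve}}

The \emph{gaps} of $(a,b)$ are the $d$ linear functionals
\[
R(a),\qquad R(a)-R(a')\ \ (a'\in\Sym\setminus\{a\}),\qquad S(b),\qquad S(b)-S(b')\ \ (b'\in\Sym\setminus\{b\}).
\]
They are linearly independent. By Lemma~\ref{lem:batch}(a), $\lead_a(R)$ is the least of Alice's gaps, and $\lead_b(S)$ is the least of Bob's. Let $\Gamma$ be the set of gaps. We always include $\Gamma$ in $\mathcal L_{ab}$, so the hypothesis gives $h(z)\ge L$ for all $h\in\Gamma$.

We use downward induction on $u(a,b)$. If $a=b$, take $\mathcal L_{ab}=\Gamma$ and $L_0=L_*$; then $z$ is already good. Let $a\ne b$.

\paragraph{The functionals.}
Let $v=(u(\cdot,b),u(a,\cdot))$. This is the mean increment of the state in a period in which the agents play $a$ and $b$. Put $\Gamma^-=\{h\in\Gamma:h(v)<0\}$. This set is nonempty because $u(b,b)>u(a,b)$. It contains neither $R(a)$ nor $S(b)$, because $u(a,b)>0$.

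So each $h\in\Gamma^-$ compares one leader with a strictly better reply in $\Sym$. Substituting that reply gives a pair $(a_h,b_h)$ with $u(a_h,b_h)>u(a,b)$. Define the linear maps
\[
t_h(z)=h(z)/|h(v)|,\qquad\pr_h(z)=z+t_h(z)v .
\]
The range of $\pr_h$ is $\ker h$. Let $\mathcal L_{ab}$ consist of
\begin{itemize}
\item the gaps in $\Gamma$;
\item $t_h-t_{h'}$ for distinct $h,h'\in\Gamma^-$;
\item $\ell\circ\pr_h$ for $h\in\Gamma^-$ and every $\ell\in\mathcal L_{a_hb_h}$ that is not a multiple of $h$.
\end{itemize}
All of these are nonzero. Put $\beta=\min_{h\in\Gamma^-}|h(v)|\in(0,1]$. Choose $0<\lambda\le\beta/40$ so that $12\lambda\sum_i|\ell(e_i)|\le1$ for all $\ell$ in all the sets $\mathcal L_{a_hb_h}$. Put $\eta=\beta\lambda/10$. Below, $L$ is large in terms of these constants, $K$ and $q$.

\paragraph{The deterministic path.}
Let $h\in\Gamma^-$ minimize $t_h(z)$, with minimum $t^*$. Then $L\le t^*\le2KL^2/\beta$. The rest of the argument treats the agents alike, so assume $h=R(a)-R(a')$. Put $m_1=\lfloor t^*-\lambda L\rfloor$ and $m_2=\lceil t^*+\lambda L\rceil$.

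Every other $h'\in\Gamma^-$ has $t_{h'}(z)\ge t^*+L$, and the gaps outside $\Gamma^-$ do not decrease along $v$. Hence
\begin{equation}\label{eq:path}
\begin{aligned}
h'(z+mv)&\ge\beta L/2&&\text{for }h'\in\Gamma\setminus\{h\}\text{ and }0\le m\le m_2,\\
h(z+mv)&\ge10\eta L&&\text{for }0\le m\le m_1,\\
h(z+m_2v)&\le-10\eta L.
\end{aligned}
\end{equation}

\paragraph{An event of constant probability.}
Let $\widetilde Z_m$ be the state that the same signals would produce from $z$ if the agents always played $a$ and $b$. It is a random walk with mean increment $v$, and $m_2\le(2K/\beta+1)L^2$. By the small-ball bound, there is $c_1>0$, independent of $z$ and $L$, such that with probability at least $c_1$,
\begin{equation}\label{eq:ball}
\|\widetilde Z_m-z-mv\|\le\eta L\qquad\text{for all }m\le m_2.
\end{equation}
Say that Alice \emph{slips} in a round if $a$ has lead at least $\eta L$ and she does not play it. Define Bob's slips likewise with $b$. The expected number of slips in $m_2$ periods is at most $4km_2\,q(\eta L)=o(L)$. By Markov's inequality, with probability at least $c_1/2$, \eqref{eq:ball} holds and there are at most $\eta L$ slips. We work on this event.

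\paragraph{Tracking.}
Write $Z_m-z-mv=(\delta_m^X,\delta_m^Y)$ for the errors in Alice's and Bob's coordinates. We claim that for $m\le m_2$,
\begin{equation}\label{eq:track}
\|\delta_m^X\|\le3\eta L,\qquad\|\delta_m^Y\|\le3\eta L+2(m-m_1)^+ .
\end{equation}
This holds for $m=0$. Suppose it holds up to some $m<m_2$. The first batch of a period changes a gap by at most $2$, and $m_2-m_1\le2\lambda L+2$. So by~\eqref{eq:path}, at every decision in period $m+1$, Bob's gaps are at least
\[
\beta L/2-2(3\eta L+4\lambda L+4)-2\ge\eta L .
\]
If $m<m_1$, Alice's gaps are likewise at least $10\eta L-6\eta L-2\ge\eta L$.

Thus, through period $m+1$, every departure of Bob from $b$ is a slip, and so is every departure of Alice from $a$ in the first $m_1$ periods. In a period in which the peer does not depart, an agent's coordinates have the same increments in $Z$ and $\widetilde Z$. In any other period these increments differ by at most $2$. Together with~\eqref{eq:ball}, this proves~\eqref{eq:track} for $m+1$.

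\paragraph{The new state.}
Let $z'=Z_{m_2}$. By~\eqref{eq:path} and~\eqref{eq:track}, we have $h(z')\le-4\eta L$, and all other gaps in $\Gamma$ are positive at $z'$. So $a'$ and $b$ have positive leads at $z'$. Moreover, since $\|v\|\le1$,
\[
\|z'-\pr_h(z)\|\le3\eta L+2(2\lambda L+2)+(\lambda L+1)\le6\lambda L .
\]
Let $\ell\in\mathcal L_{a'b}$. If $\ell$ is not a multiple of $h$, then $|\ell(\pr_h(z))|\ge L$, and the choice of $\lambda$ gives $|\ell(z')|\ge L/2$. If $\ell=sh$, then $|\ell(z')|\ge4|s|\eta L$.

Hence there are constants $c_2,K'>0$ such that $L'=c_2L$ satisfies $|\ell(z')|\ge L'$ for all $\ell\in\mathcal L_{a'b}$, and $\|z'\|\le KL^2+2m_2\le K'L'^2$. For large $L$ the induction hypothesis applies at $z'$. The Markov property completes the proof.\qed

\subsection{Proof of Lemma~\ref{lem:lock}}

Let $\pi$ be the common leader. Let $\widetilde Z_m$ be the state that the same signals would produce if both agents always played $\pi$. For each gap $h$ of $(\pi,\pi)$, the process $h(\widetilde Z_m)-h(z)$ is a random walk with drift at least $\Delta$, and its law does not depend on $z$. By the strong law there is a constant $B$ such that, with probability at least $3/4$,
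\[
h(\widetilde Z_m)\ge L_*-B+\Delta m/2\qquad\text{for all $m$ and all gaps $h$}.
\]
This event depends only on the signals. Until the first departure from $\pi$, we have $Z=\widetilde Z$. So given such signals, the probability of any departure is at most
\[
\sum_{m\ge0}4k\,q(L_*-B-2+\Delta m/2).
\]
This is below $1/4$ for large $L_*$, because $q$ is nonincreasing and integrable. Hence $\Pr_z(\mathcal C)\ge9/16$.\qed

\subsection{Proof of Truthful Convergence (Theorem~\ref{thm:main})}

Fix $L_*$ as in Lemma~\ref{lem:lock}, and put $\mathcal L=\bigcup_{a,b}\mathcal L_{ab}$. Choose $\delta>0$ with
\[
\sum_{\ell\in\mathcal L}\frac{2C_0\delta}{\max_i|\ell(e_i)|}\le\frac{c_0}4,
\]
and put $K=3/\delta^2$. Let $c$ and $L_0$ work in Lemma~\ref{lem:improve} for all pairs $(a,b)$. None of these constants depends on the starting state.

Given $z$, take a large $m$ from Lemma~\ref{lem:smooth}, and put $L=\delta\sqrt m\ge L_0$. Then $\|Z_m\|\le3m=KL^2$. By Lemmas~\ref{lem:positive} and~\ref{lem:smooth}, with probability at least $c_0/2$, both agents have a permutation of positive reward and $|\ell(Z_m)|\ge L$ for all $\ell\in\mathcal L$. On this event Lemma~\ref{lem:improve} applies at $Z_m$, with $a$ and $b$ the agents' best permutations. With Lemma~\ref{lem:lock} and the strong Markov property,
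\[
\Pr\nolimits_z(\mathcal C)\ge c_0c/4\qquad\text{for every }z\in\Lambda .
\]
Thus $\Pr(\mathcal C\mid\mathcal H_{2km})=\Pr_{Z_m}(\mathcal C)\ge c_0c/4$ for all $m$. The left side tends almost surely to $\I[\mathcal C]$, so $\Pr(\mathcal C)=1$.\qed

\section{Proofs and Details of Section~\ref{sec:varying}}\label{app:varying}

We take $c_P=\varepsilon\sqrt{\kappa/(32k)}$. The \emph{drift} of a reward in a batch is its conditional mean increment, given the history before the batch. The vector of both agents' rewards after $m$ batches is the sum of the drifts plus a martingale $N_m$ with increments bounded by $2$. By Azuma--Hoeffding and Borel--Cantelli, almost surely for all large $j$,
\begin{equation}\label{eq:mart}
\max_{m\le T_j}\|N_m\|\le T_j^{2/3}\qquad\text{and}\qquad\|N_{T_{j-1}}\|\le\tfrac12\sqrt{T_j}.
\end{equation}
Indeed, the failure probabilities per coordinate are at most $2\exp(-T_j^{1/3}/8)$ and $2e^{-j/32}$.

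\subsection{Proof of Lemma~\ref{lem:steady}}

We first show that no reward is very negative at the start of an epoch. This is the only use of inertia.

Fix a batch, and let $\Theta$ be the sum of the unscored agent's $\theta_t$ over its rounds. All his mixed strategies in the batch are within total variation distance $\Theta$ of the first one. So his options can be coupled, round by round, with i.i.d.\ draws from that first strategy that are independent of the signals. The coupling fails with probability at most $k\Theta$. Since $U\ge0$, every option of the scored agent has drift at least $-2k\Theta$. The lottery has drift zero.

So the drifts through batch $T_{j-1}$ sum to at least $-O(\sqrt{T_{j-1}})$. With~\eqref{eq:mart}, almost surely for all large $j$,
\begin{equation}\label{eq:floor}
\text{all rewards at the start of epoch $j$ are at least }-\sqrt{T_j}.
\end{equation}

Let $\pi_j$ be a best permutation of the unscored agent at the start of epoch $j$. Non-permutations have reward zero, so under~\eqref{eq:floor} the lead of $\pi_j$ is at least $-\sqrt{T_j}$. His reward vectors in the batches of the epoch are i.i.d., centered and independent of the past. By Lemma~\ref{lem:batch}(b), for large $j$ we may apply Lemma~\ref{lem:push} to them, with $e$ the basis vector of $\pi_j$, $T=T_j-T_{j-1}$, and
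\[
\rho_j=\frac{2\bigl(W_j+(2\sqrt{8d}+1)\sqrt{T_j}\bigr)}{\varepsilon T_j},
\]
which tends to $0$. Call the resulting event $F_j$.

If $j\ge2/\varepsilon$ and $m\ge\varepsilon T_j$, then $m-T_{j-1}\ge\varepsilon T_j/2$. So on $F_j$, between the start of the epoch and any batch $m\in[\varepsilon T_j,T_j]$, the option $\pi_j$ gains at least
\[
\rho_j\varepsilon T_j/2-2\sqrt{8dT_j}=W_j+\sqrt{T_j}
\]
on every other option. Thus $F_j$ and~\eqref{eq:floor} make epoch $j$ $\pi_j$-steady.

For large $j$ we have $W_j^2/T_j\le c_P^2k\log\log(k\cdot j!)\le2c_P^2k\log j$. Therefore
\[
\frac{2\rho_j^2T_j}\kappa\le\frac{16}{\kappa\varepsilon^2}\Bigl(\frac{W_j^2}{T_j}+(2\sqrt{8d}+1)^2\Bigr)\le\log j+O(1).
\]
So $\Pr(F_j\mid\mathcal H_{kT_{j-1}})\ge c'/j$ for a constant $c'>0$. By conditional Borel--Cantelli, infinitely many $F_j$ occur almost surely.\qed

\subsection{Proof of Lemma~\ref{lem:transfer}}

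Let $j$ be large enough that~\eqref{eq:mart} holds from $j$ on. Suppose epoch $j$ is $\pi$-steady and, say, Alice is scored in it.

Consider a batch $m+1$ with $\varepsilon T_j\le m<T_j$. By Assumption~\ref{asm:tol}, Bob plays $\pi$ in all its rounds with conditional probability $1-o(1)$ as $j\to\infty$. So for every $\sigma\ne\pi$, the drift of $R(\pi)-R(\sigma)$ in this batch is at least $\Delta-o(1)$. There are at most $\varepsilon T_j+1$ earlier batches, each with drift at least $-2$. Since $(1-\varepsilon)\Delta-2\varepsilon\ge5\Delta/8$, Alice's lead for $\pi$ at the end of the epoch is at least
\[
(5\Delta/8-o(1))T_j-2T_j^{2/3}\ge\Delta T_j/2 .
\]
In epoch $j+1$ her rewards have drift zero. Throughout that epoch her lead is therefore at least
\[
\Delta T_j/2-4T_{j+1}^{2/3}\ge\Delta T_j/4\ge W_{j+1}.
\]
So epoch $j+1$ is $\pi$-steady, and by induction so are all later epochs.

Now let $i\ge j+2$ and $T_{i-1}\le m\le T_i$. After batch $m$, the unscored agent of epoch $i$ has lead at least $\Delta T_{i-1}/4\ge\Delta m/(4i)$. The scored agent starts the epoch with lead at least $\Delta T_{i-2}/4$. In every batch of the epoch, each of her gaps has drift at least $\Delta/2$. After batch $m$ her lead is therefore at least
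\[
\Delta T_{i-2}/4-4T_i^{2/3}+\Delta(m-T_{i-1})/2\ge\Delta m/(8i).
\]
Since $m\ge(i-1)!$, we have $i=o(\log m)$. Both leads thus exceed $t/\log t$ in all late rounds $t$.\qed

\subsection{Proof of Theorem~\ref{thm:varying}}

By Lemmas~\ref{lem:steady} and~\ref{lem:transfer}, almost surely some $\pi\in\Sym$ has lead above $t/\log t\ge w_t$ for both agents in all late rounds. Assumption~\ref{asm:tol} gives $p_t^X(\pi)\to1$ and $p_t^Y(\pi)\to1$. Under Assumption~\ref{asm:sum}, the conditional probabilities of missing $\pi$ are summable. Conditional Borel--Cantelli, applied to each of the finitely many permutations, shows that both agents miss $\pi$ only finitely often.\qed

\end{document}
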